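\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\epsilon}
\newcommand{\dev}{\operatorname{DV}}

\title{A short proof of the classification of balanced free multi-braid arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of DiPasquale's characterization of the free multiplicities in the balanced cone of the braid arrangement. It uses neither the freeness theorem of Abe, Nuida, and Numata nor Nuida's list of forbidden signed graphs. The combinatorial part is reduced to Dirac's theorem on chordal graphs, and bases are constructed by interpolation and integration.
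\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ of characteristic zero and put $S=\kk[x_0,\ldots,x_\ell]$. The hyperplanes $x_i=x_j$ in $\kk^{\ell+1}$ make up the \textit{braid arrangement} $A_\ell$. A \textit{multiplicity} $\m$ attaches a positive integer $m_{ij}=m_{ji}$ to each of them, and we view it as a labeling of the edges of the complete graph on $\{0,\ldots,\ell\}$. It is \textit{free} if
\[
D(A_\ell,\m)=\Big\{\theta=\sum_{i=0}^{\ell}\theta_i\partial_{x_i}\ :\ \theta_i\in S,\ \ (x_i-x_j)^{m_{ij}}\text{ divides }\theta_i-\theta_j\text{ for all }i\ne j\Big\}
\]
is a free $S$-module. It lies in the \textit{balanced cone} if $m_{ij}\le m_{ik}+m_{jk}+1$ for all distinct $i,j,k$.

Constant multiplicities are free by a theorem of Terao~\cite{Terao}. Abe, Nuida, and Numata~\cite{ANN} studied multiplicities $m_{ij}=n_i+n_j+\e_{ij}$ with $n_i\ge0$ and $\e_{ij}\in\{-1,0,1\}$. When balanced, these are called \textit{ANN multiplicities}, and their freeness depends on whether the signed graph recorded by $\e$ is \textit{signed-eliminable} (see \S\ref{sec:signed}, and see Appendix~A of the arXiv version of~\cite{ANN} for the corrected statement). Following the classification for $A_3$ in~\cite{DFMS}, DiPasquale~\cite{DiP} showed that the balanced cone contains no other free multiplicities, and he characterized freeness there by inequalities. The recent preprint~\cite{Graphic} builds on this classification and recasts it as an elimination procedure.

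The inequalities are stated in the following terms. A four-cycle $C$ through $i,j,r,s$, in this order, has value $\m(C)=|m_{ij}-m_{jr}+m_{rs}-m_{si}|$. For a set $U$ of vertices, the \textit{deviation} $\dev(\m_U)$ is the sum of $\m(C)^2$ over the four-cycles inside $U$. A triangle is \textit{odd} if its three labels have odd sum, and $q_U$ counts the odd triangles inside $U$. This note gives a new proof of the main theorem of~\cite{DiP}.

\begin{thm}\label{thm:main}
For a multiplicity $\m$ in the balanced cone of $A_\ell$, the following are equivalent.
\begin{enumerate}
\item $\m$ is free.
\item $\dev(\m_U)\le q_U(|U|-1)$ whenever $U\subset\{0,\ldots,\ell\}$ and $|U|\ge4$.
\item There are integers $n_i\ge0$ and $\e_{ij}\in\{-1,0,1\}$ such that $m_{ij}=n_i+n_j+\e_{ij}$, and the signed graph whose positive edges are the pairs with $\e_{ij}=1$ and whose negative edges are the pairs with $\e_{ij}=-1$ is signed-eliminable.
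\end{enumerate}
\end{thm}

In~\cite{DiP}, the implication (2)$\implies$(3) begins with an iterative algorithm for the $n_i$. It then invokes Nuida's forbidden sub-graph theorem~\cite{Nuida} and tests the inequalities on twelve four-vertex graphs and three infinite families (cycles, mountains, and hills), with a table of sub-graph counts for each family. The implication (3)$\implies$(1) is quoted from~\cite{ANN}, where it rests on edge filtrations, Euler multiplicities, and the addition-deletion theorem.

We need none of these. The $n_i$ come from maximizing their sum. A second extremal choice turns part of the signed graph into an ordinary graph, to which Dirac's theorem applies, so the only infinite family to be tested is the cycle. Freeness is proved by writing down a basis, one vertex at a time. The results we quote are four standard facts on multi-arrangements, all also used in~\cite{DiP}, and Dirac's theorem.

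Several ideas are borrowed. The argument for (1)$\implies$(2) and the bound $\m(C)\le2$ are those of~\cite{DiP}; we include them in shortened form. Signed-simplicial vertices, and the use of alternating paths on four vertices, come from~\cite{Nuida}. Integral formulas for derivations go back to the work of Bandlow and Musiker on quasi-invariants~\cite{BM} and were developed in~\cite{SY,FWY}. The closest precedent for our construction is due to Feigin, Wang, and Yoshinaga~\cite{FWY}, who obtain a basis for $m_{ij}=n_i+n_j+1$ from integrals and prove its independence by leading terms. Adding interpolation lets us reach every signed-eliminable graph.

Section~\ref{sec:prelim} lists the quoted results. We prove (1)$\implies$(2) in Section~\ref{sec:mixed}, (2)$\implies$(3) in Sections~\ref{sec:ANN} and~\ref{sec:signed}, and (3)$\implies$(1) in Section~\ref{sec:basis}.

\subsection{Examples}
These two examples illustrate the main steps and are not used later.

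\begin{exm}
A \textit{mountain} consists of a path with labels $1$ and an apex joined to each interior vertex of the path with label $-1$; all other labels are $0$. Add $1$ to every label at the apex. This changes neither deviations nor parities of triangles, and the result is an ordinary cycle. The same operation at both apexes turns a hill into a cycle. This is why the three families in~\cite{DiP} have the same deviation.
\end{exm}

\begin{exm}
Take $\m\equiv2$ on $A_2$, and write $\alpha=x_1-x_0$ and $z=x_2$. We start from the derivation $\alpha^2\partial_{x_1}$ on $A_1$. The polynomial $P=\alpha(z-x_0)$ interpolates its coefficients $0$ and $\alpha^2$ at $z=x_0$ and $z=x_1$. Subtract $P$ from the $j$th coefficient and integrate from $x_j$ to $z$. This gives the first of the two derivations
\[
-\frac{\alpha}{2}\sum_{j=0}^1(z-x_j)^2\partial_{x_j},\qquad \sum_{j=0}^1\Big(\int_{x_j}^z(s-x_0)(s-x_1)\,ds\Big)\partial_{x_j}.
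\]
With $\partial_{x_0}+\partial_{x_1}+\partial_{x_2}$ they form a basis of $D(A_2,\m)$.
\end{exm}

\section{Notation and preliminaries}\label{sec:prelim}

Write $|\m|=\sum_{i<j}m_{ij}$ and $\delta=\sum_i\partial_{x_i}$. The degree of a homogeneous derivation is the common degree of its coefficients. The module $D(A_\ell,\m)$ is the graded direct sum of $S\delta$ and the submodule defined by $\theta_0=0$. So if $\m$ is free, there is a homogeneous basis $\delta,\theta^1,\ldots,\theta^\ell$ with $\theta^k_0=0$ for all $k$. For such a basis $\det(\theta^k_j)_{1\le k,j\le\ell}\ne0$. We call the degrees $d_1,\ldots,d_\ell$ of $\theta^1,\ldots,\theta^\ell$ the \textit{exponents} of $\m$.

\begin{prop}[Saito's criterion, \cite{Ziegler}]\label{prop:saito}
A set of $\ell+1$ homogeneous elements of $D(A_\ell,\m)$ is a basis if and only if it is linearly independent over $S$ and the degrees add up to $|\m|$.
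\end{prop}

\begin{prop}[{\cite[Proposition~1.7]{ATW2}}]\label{prop:local}
If $\m$ is free, then its restriction $\m_U$ to any set $U$ of vertices is free on the braid arrangement with vertex set $U$.
\end{prop}

\begin{prop}[\cite{Wakamiko}]\label{prop:rank2}
A multiplicity $\m$ in the balanced cone of $A_2$ is free with exponents $\lfloor|\m|/2\rfloor$ and $\lceil|\m|/2\rceil$.
\end{prop}

\begin{thm}[{\cite[Corollary~4.6]{ATW1}}]\label{thm:mixed}
If $\m$ is free with exponents $d_1,\ldots,d_\ell$, then $\sum_{i<j}d_id_j=\sum_F d_1^Fd_2^F$. Here $F$ runs over the codimension two intersections of hyperplanes, and $d_1^F,d_2^F$ are the non-zero exponents of the multi-arrangement of hyperplanes containing $F$.
\end{thm}

A graph is \textit{chordal} if it has no induced cycle of length at least four. A vertex is \textit{simplicial} if its neighbors form a clique. Dirac~\cite{Dirac} proved that a chordal graph which is not complete has two non-adjacent simplicial vertices. We use the following standard variant.

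\begin{cor}\label{cor:dirac}
Let $W$ be a clique, possibly empty, in a chordal graph $\Gamma$. If some vertex outside $W$ has no neighbor in $W$, then some such vertex is simplicial.
\end{cor}

\begin{proof}
Let $L$ be a component of the sub-graph induced on these vertices, and let $K$ be the set of vertices outside $L$ with a neighbor in $L$. Each vertex of $K$ lies outside $W$ and has a neighbor in $W$. If two vertices of $K$ were non-adjacent, shortest paths between them through $L$ and through $W$ would form an induced cycle of length at least four. So $K$ is a clique. By Dirac's theorem, the graph induced on $L\cup K$ has a simplicial vertex in $L$. All neighbors of this vertex in $\Gamma$ lie in $L\cup K$, so it is simplicial in $\Gamma$.
\end{proof}

The definitions of $\dev$ and $q_U$ make sense for any \textit{labeling} $\lambda$ of the edges of a complete graph by integers. Call $\lambda$ \textit{admissible} if it satisfies the inequalities in Theorem~\ref{thm:main}(2). Admissibility passes to subsets of the vertices. It is preserved by $\lambda\mapsto-\lambda$ and by every \textit{shift}
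\[
\lambda_{ij}\mapsto\lambda_{ij}+c_i+c_j\qquad(c_i\in\mathbb{Z}),
\]
since these operations change neither the values of four-cycles nor the parities of triangles. For distinct vertices $v,a,b$ we put
\[
g_v(a,b)=\lambda_{va}+\lambda_{vb}-\lambda_{ab}.
\]

\section{Deviations and exponents}\label{sec:mixed}

Let $\lambda$ be a labeling on $\ell+1\ge4$ vertices with $q$ odd triangles. Let $p_0$ be the sum of the squares of the labels. Let $p_1$ and $p_2$ be the sums of $\lambda_e\lambda_f$ over unordered pairs of adjacent edges and of disjoint edges, respectively. An edge lies on $(\ell-1)(\ell-2)$ four-cycles, an adjacent pair on $\ell-2$, and a disjoint pair on two. Therefore
\begin{equation}\label{eq:dev}
\dev(\lambda)=(\ell-1)(\ell-2)p_0-2(\ell-2)p_1+4p_2.
\end{equation}

\begin{prop}\label{prop:1to2}
A free multiplicity in the balanced cone is admissible.
\end{prop}

\begin{proof}
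By Proposition~\ref{prop:local}, it is enough to treat the full vertex set. A codimension two intersection comes from two disjoint edges, whose labels are then the exponents, or from a triangle. So Theorem~\ref{thm:mixed} and Proposition~\ref{prop:rank2} give
\[
4\sum_{i<j}d_id_j=4p_2+\sum_{i<j<k}(m_{ij}+m_{ik}+m_{jk})^2-q=(\ell-1)p_0+2p_1+4p_2-q.
\]
Also $(\sum d_i)^2=|\m|^2=p_0+2p_1+2p_2$. Substituting these and using~\eqref{eq:dev}, we get
\[
0\le2\sum_{i<j}(d_i-d_j)^2=2(\ell-1)\Big(\sum d_i\Big)^2-4\ell\sum_{i<j}d_id_j=q\ell-\dev(\m).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:chordal}
If an admissible labeling takes only the values $0$ and $1$, then the edges labeled $1$ form a chordal graph.
\end{lem}

\begin{proof}
Otherwise, restrict to an induced cycle of length $\ell+1\ge4$. There $p_0=p_1=\ell+1$ and $2p_2=(\ell+1)(\ell-2)$, so $\dev=(\ell+1)(\ell-1)(\ell-2)$ by~\eqref{eq:dev}. The odd triangles are those with exactly one edge on the cycle, so $q=(\ell+1)(\ell-3)$. Hence $\dev-q\ell=2(\ell+1)>0$, a contradiction.
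\end{proof}

\section{From four vertices to ANN multiplicities}\label{sec:ANN}

Apart from Lemma~\ref{lem:chordal}, admissibility will be used only through the next lemma.

\begin{lem}\label{lem:four}
Let $\lambda$ be admissible.
\begin{enumerate}
\item Every four-cycle $C$ has $\lambda(C)\le2$.
\item If $v,a,b,c$ are distinct and $g_v(a,b)\ge2$, then $g_v(a,c)$ and $g_v(b,c)$ are non-negative and not both zero.
\end{enumerate}
\end{lem}

\begin{proof}
The values of the three four-cycles on $U=\{v,a,b,c\}$ are the absolute differences of the numbers $g_v(a,b)$, $g_v(a,c)$, $g_v(b,c)$. If one difference is at least $3$, then $\dev(\lambda_U)\ge9+4+1>12\ge3q_U$. This proves (1) and the non-negativity in (2).

If $g_v(a,c)=g_v(b,c)=0$, then $g_v(a,b)=2$ by (1), so the three triangles through $v$ are even. The fourth is also even, because each edge lies on two of the four triangles. Then $\dev(\lambda_U)=8>0=3q_U$, a contradiction.
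\end{proof}

\begin{prop}\label{prop:ANN}
An admissible multiplicity $\m$ in the balanced cone has the form $m_{ij}=n_i+n_j+\e_{ij}$ with integers $n_i\ge0$ and $\e_{ij}\in\{-1,0,1\}$.
\end{prop}

\begin{proof}
We may assume $\ell\ge1$. Consider the vectors $n$ of non-negative integers for which $\e_{ij}=m_{ij}-n_i-n_j\ge-1$ for all $i\ne j$. There are finitely many, and $n=0$ is one. Choose $n$ with $\sum n_i$ maximal. Then every vertex $i$ lies on an edge with $\e=-1$, since otherwise $n_i$ could be increased.

Suppose $\e_{ij}\ge2$, and take any $k,r$ with $\e_{ik}=\e_{jr}=-1$. If $k\ne r$, then $\e_{ij}-\e_{jr}+\e_{rk}-\e_{ki}\ge3$, contrary to Lemma~\ref{lem:four}(1). So $k=r$, and $\{i,k\},\{j,k\}$ are the only edges at $i$ or $j$ with $\e=-1$. Since $\m$ is balanced,
\[
-1\le m_{ik}+m_{jk}-m_{ij}\le2n_k-4,
\]
so $n_k>0$. Now add $1$ to $n_i$ and to $n_j$, and subtract $1$ from $n_k$. All constraints still hold and the sum has increased, a contradiction.
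\end{proof}

\section{Finding signed-simplicial vertices}\label{sec:signed}

In this section $\e$ is a labeling with values in $\{-1,0,1\}$, regarded as a signed graph, and $g_v$ is computed from $\e$. Put $N^\pm(v)=\{a:\e_{va}=\pm1\}$. By definition~\cite{ANN}, $\e$ is \textit{signed-eliminable} if its vertices can be ordered so that, whenever distinct vertices $a,b$ precede $v$ and $\sigma=\pm1$,
\begin{itemize}
\item $\e_{va}=\e_{vb}=\sigma$ implies $\e_{ab}=\sigma$, and
\item $\e_{va}=\sigma$ and $\e_{ab}=-\sigma$ imply $\e_{vb}\ne0$.
\end{itemize}
Up to exchanging $a$ and $b$, the excluded values of $(\e_{va},\e_{vb},\e_{ab})$ are $(\sigma,\sigma,0)$, $(\sigma,\sigma,-\sigma)$, and $(\sigma,0,-\sigma)$. These are exactly the triples with $|g_v(a,b)|\ge2$. Call $v$ \textit{signed-simplicial} if $|g_v(a,b)|\le1$ for all $a,b$. Then $\e$ is signed-eliminable if and only if its restriction to each non-empty set of vertices has a signed-simplicial vertex.

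Say that $\{a,b\}$ is a \textit{positive witness} for $v$ if $g_v(a,b)\ge2$, and a \textit{negative witness} if $g_v(a,b)\le-2$. Let $X$ be the set of vertices with a positive witness, and $Y$ the set of those with a negative witness. Replacing $\e$ by $-\e$ exchanges $X$ with $Y$ and $N^+$ with $N^-$.

\begin{lem}\label{lem:witness}
Let $\e$ be admissible.
\begin{enumerate}
\item The sets $X$ and $Y$ are disjoint.
\item If $\{a,b\}$ is a positive witness for $v$ and $w\in N^-(v)$, then $\e_{aw}\le0$ and $\e_{bw}\le0$, and one of $a,b$ lies in $N^+(v)\cap N^-(w)$.
\item $N^-(v)\subset Y$ for $v\in X$, and $N^+(v)\subset X$ for $v\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $v$ has a positive witness $\{a,b\}$ and a negative witness $\{c,d\}$. By Lemma~\ref{lem:four}(2), the two pairs are disjoint and one of $g_v(a,c)$, $g_v(b,c)$ is positive. By the same lemma for $-\e$ and the pair $\{c,d\}$, neither is positive.

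(2) We have $\e_{va},\e_{vb}\ge0$, so $w\notin\{a,b\}$. By Lemma~\ref{lem:four}(2), the numbers $\e_{va}-1-\e_{aw}$ and $\e_{vb}-1-\e_{bw}$ are non-negative and one of them is positive. Both assertions follow.

(3) Let $v\in X$ and $w\in N^-(v)$. By (2) there is a vertex $a\in N^+(v)\cap N^-(w)$. Then $g_w(v,a)=-3$, so $w\in Y$. The other inclusion follows by changing signs.
\end{proof}

\begin{lem}\label{lem:choice}
Let $\e$ be admissible on a non-empty vertex set, with no signed-simplicial vertex. After replacing $\e$ by $-\e$ if necessary, there is a vertex $u\in X$ with the following property: if $v\in X$ and $N^-(v)\supset N^-(u)$, then $N^-(v)=N^-(u)$ and $N^+(v)\subset X$.
\end{lem}

\begin{proof}
The sets $X$ and $Y$ partition the vertices. If no edge of either sign joins $X$ to $Y$, choose the sign of $\e$ so that $X\ne\emptyset$. By Lemma~\ref{lem:witness}(3), any $u\in X$ will do.

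Otherwise, among the pairs $u\in X$, $y\in Y$ with $\e_{uy}\ne0$, choose one that maximizes $|N^-(u)|+|N^+(y)|$. This choice is symmetric under change of sign, so we may assume $\e_{uy}=-1$. Let $v\in X$ with $N^-(v)\supset N^-(u)$. Then $\e_{vy}=-1$, so maximality gives $N^-(v)=N^-(u)$.

Suppose that $a\in N^+(v)\cap Y$. Any $b\in N^+(y)$ lies in $X$ by Lemma~\ref{lem:witness}(3), so $b,y,v,a$ are distinct. Lemma~\ref{lem:four}(1) gives
\[
3-\e_{ab}=\e_{by}-\e_{yv}+\e_{va}-\e_{ab}\le2,
\]
so $b\in N^+(a)$. Thus $N^+(a)$ contains $N^+(y)$. It also contains $v$, which is not in $N^+(y)$. The pair $v,a$ therefore contradicts maximality.
\end{proof}

\begin{prop}\label{prop:eliminable}
An admissible labeling $\e$ with values in $\{-1,0,1\}$ is signed-eliminable.
\end{prop}

\begin{proof}
Since admissibility passes to subsets, it suffices to find one signed-simplicial vertex. Suppose there is none. Take $u$ as in Lemma~\ref{lem:choice}, and put
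\[
W=N^-(u)\subset Y,\qquad Z=\{a\in X:\e_{aw}\le0\text{ for all }w\in W\}.
\]
Restrict $\e$ to $Z\cup W$, and shift it by $c=1$ on $W$ and $c=0$ on $Z$. We claim that all the new labels are $0$ or $1$.
\begin{itemize}
\item Inside $Z$, this holds by Lemma~\ref{lem:witness}(3).
\item Between $Z$ and $W$, it holds by the definition of $Z$.
\item For distinct $w,w'\in W$ we have $-2-\e_{ww'}=g_u(w,w')\ge-1$, because $u\notin Y$. So $\e_{ww'}=-1$, and the new label is $1$.
\end{itemize}
By Lemma~\ref{lem:chordal}, the edges with new label $1$ form a chordal graph $\Gamma$, in which $W$ is a clique.

A vertex $v\in Z$ has no $\Gamma$-neighbor in $W$ exactly when $N^-(v)\supset W$. Since $u$ is such a vertex, Corollary~\ref{cor:dirac} provides one, say $v$, that is simplicial in $\Gamma$. By Lemma~\ref{lem:choice}, $N^-(v)=W$ and $N^+(v)\subset X$. Take a positive witness $\{a,b\}$ for $v$, named so that $\e_{va}=1$. Then $a\in X$, and there are two cases.

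If $\e_{vb}=1$, then $b\in X$ and $\e_{ab}\le0$. Lemma~\ref{lem:witness}(2) puts $a$ and $b$ in $Z$. So they are non-adjacent neighbors of $v$ in $\Gamma$, which is impossible.

If $\e_{vb}=0$, then $\e_{ab}=-1$ and $b\notin W$. Since $b\notin N^+(v)$, Lemma~\ref{lem:witness}(2) gives $W\subset N^-(a)$. So $N^-(a)$ strictly contains $W$, contrary to Lemma~\ref{lem:choice}.
\end{proof}

This proves (2)$\implies$(3) in Theorem~\ref{thm:main}. Indeed, the labeling $\e$ of Proposition~\ref{prop:ANN} is a shift of $\m$, so it is admissible and Proposition~\ref{prop:eliminable} applies.

\section{Adding a vertex by integration}\label{sec:basis}

We regard $A_0$, which has no hyperplanes, as free with an empty list of exponents.

\begin{thm}\label{thm:add}
Let $\m$ be a multiplicity on $A_\ell$ with $\ell\ge1$, and let $\m'$ be its restriction to $\{0,\ldots,\ell-1\}$. Suppose that $t,a_0,\ldots,a_{\ell-1}$ are non-negative integers such that
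\[
m_{i\ell}=a_i+t\qquad\text{and}\qquad|m_{ij}-a_i-a_j|\le1
\]
for all distinct $i,j<\ell$. Put $a=\sum a_i$. If $\m'$ is free with exponents $d_1,\ldots,d_{\ell-1}$, then $\m$ is free with exponents $d_1+t,\ldots,d_{\ell-1}+t,\,a+t$.
\end{thm}

\begin{remark}
When $t=0$, the vertex $\ell$ is a free vertex in the sense of~\cite{DiP}, and the freeness of $\m$ is proved there using an argument from~\cite{ATW2}.
\end{remark}

Write $R=\kk[x_0,\ldots,x_{\ell-1}]$ and $z=x_\ell$, so that $S=R[z]$. With all indices below $\ell$, put
\[
Q_j=(z-x_j)^{a_j},\qquad Q=\prod_jQ_j,\qquad I_{ij}=\langle z-x_i,\,z-x_j\rangle\subset S.
\]
The hypothesis $m_{ij}\le a_i+a_j+1$ gives $Q_iQ_j\in I_{ij}^{m_{ij}-1}$.

\begin{lem}\label{lem:interpolate}
Under the hypotheses of Theorem~\ref{thm:add}, let $\ell\ge2$ and let $\theta\in D(A_{\ell-1},\m')$ be homogeneous of degree $d$. There is a form $P\in S$ of degree $d$, possibly zero, with $\deg_zP<a$, such that each $\theta_j-P$ is divisible by $Q_j$ and lies in $I_{ij}^{m_{ij}-1}$ for every $i\ne j$.
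\end{lem}

\begin{proof}
Over the fraction field of $R$, the Chinese remainder theorem gives a unique polynomial $P$ in $z$ of degree less than $a$ with $P\equiv\theta_j\pmod{Q_j}$ for all $j$.

We first solve two of these congruences over $R$. The difference $\theta_i-\theta_j$ is a multiple of $\big((z-x_j)-(z-x_i)\big)^{m_{ij}}$. Since $m_{ij}\ge a_i+a_j-1$, each term in the binomial expansion of this power is divisible by $Q_i$ or by $Q_j$. So $\theta_i-\theta_j=F_i-F_j$, where $F_i,F_j\in I_{ij}^{m_{ij}}$ are divisible by $Q_i,Q_j$ respectively. The polynomial
\[
P_{ij}=\theta_i-F_i=\theta_j-F_j\in R[z]
\]
solves the $i$th and $j$th congruences. These two may thus be replaced by $P\equiv P_{ij}\pmod{Q_iQ_j}$.

Let $\pi$ be a prime element of $R$. Up to sign, it divides at most one difference of two variables. Choose $i\ne j$ so that it divides none except possibly $\pm(x_i-x_j)$. Then $Q_iQ_j$ and the remaining $Q_k$ are pairwise comaximal in $R_{(\pi)}[z]$, so the system has a solution in that ring. Its remainder on division by the monic polynomial $Q$ is $P$, by uniqueness. Since $\pi$ was arbitrary, $P\in R[z]$.

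All the moduli are monic, so the congruences hold in $R[z]$. The degree $d$ part of $P$ also solves them, and hence equals $P$. Finally,
\[
\theta_j-P=F_j+(P_{ij}-P)\in I_{ij}^{m_{ij}}+\langle Q_iQ_j\rangle\subset I_{ij}^{m_{ij}-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
For $j<\ell$, let $T_j\colon S\to S$ be $t$-fold integration in $z$ from $x_j$. This is the $R$-linear map with
\[
T_j(z-x_j)^r=\frac{r!}{(r+t)!}(z-x_j)^{r+t}.
\]
It is the identity if $t=0$. If $t\ge1$, then $T_jf=\int_{x_j}^zf(s)\frac{(z-s)^{t-1}}{(t-1)!}\,ds$, where $f(s)$ denotes $f$ with $s$ in place of $z$. We claim that
\begin{equation}\label{eq:T}
\deg_z(T_jf-T_if)<t,\quad\text{and}\quad(x_i-x_j)^{r+1}\mid T_jf-T_if\ \text{ if }f\in I_{ij}^r.
\end{equation}
For $t=0$ the difference is zero. For $t\ge1$ it equals $\int_{x_j}^{x_i}f(s)\frac{(z-s)^{t-1}}{(t-1)!}\,ds$, which gives the degree bound. Under the substitution $s=x_j+u(x_i-x_j)$, each of $s-x_i$, $s-x_j$, and $ds$ acquires a factor $x_i-x_j$. This gives the divisibility.

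Take a homogeneous basis $\sum_{j<\ell}\partial_{x_j},\theta^1,\ldots,\theta^{\ell-1}$ for $\m'$ with $\theta^k_0=0$. Let $P^k$ be the polynomial attached to $\theta^k$ by Lemma~\ref{lem:interpolate}. For $0\le j<\ell$ set
\[
f^k_j=\theta^k_j-P^k\quad(1\le k<\ell),\qquad f^\ell_j=Q,
\]
and define
\[
\eta^k=\sum_{j<\ell}(T_jf^k_j)\,\partial_{x_j}\qquad(1\le k\le\ell).
\]
We show that $\delta,\eta^1,\ldots,\eta^\ell$ is a basis of $D(A_\ell,\m)$.

\textit{Membership.} Since $Q_j$ divides $f^k_j$, the polynomial $\eta^k_j-\eta^k_\ell=T_jf^k_j$ is divisible by $(z-x_j)^{a_j+t}=(z-x_j)^{m_{j\ell}}$. For distinct $i,j<\ell$,
\begin{equation}\label{eq:diff}
\eta^k_j-\eta^k_i=T_i(f^k_j-f^k_i)+(T_j-T_i)f^k_j.
\end{equation}
The first term is divisible by $(x_i-x_j)^{m_{ij}}$ because $f^k_j-f^k_i$ is and $T_i$ is $R$-linear. The second is divisible by it by~\eqref{eq:T}, because $f^k_j\in I_{ij}^{m_{ij}-1}$.

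\textit{Independence.} The $\eta^k$ have no $\partial_{x_\ell}$ term. So it suffices to show that the $\ell\times\ell$ matrix with rows
\[
(\eta^k_0,\ \eta^k_1-\eta^k_0,\ \ldots,\ \eta^k_{\ell-1}-\eta^k_0)
\]
is non-singular. The entries of the first column have $z$-degree at most $a+t$. The coefficient of $z^{a+t}$ is $0$ for $k<\ell$, and it is $a!/(a+t)!$ for $k=\ell$. By~\eqref{eq:diff} with $i=0$ and~\eqref{eq:T}, the entry $\eta^k_j-\eta^k_0$ has $z$-degree at most $t$. Its coefficient of $z^t$ is $\theta^k_j/t!$ for $k<\ell$, and it is $0$ for $k=\ell$. Hence the coefficient of $z^{a+\ell t}$ in the determinant is a non-zero rational multiple of $\det(\theta^k_j)_{1\le k,j<\ell}$, which is non-zero.

\textit{Degrees.} The $\eta^k$ are homogeneous of degrees $d_1+t,\ldots,d_{\ell-1}+t,\,a+t$. These add up to $|\m'|+a+\ell t=|\m|$, so Proposition~\ref{prop:saito} applies.
\end{proof}

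\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:1to2} gives (1)$\implies$(2), and Propositions~\ref{prop:ANN} and~\ref{prop:eliminable} give (2)$\implies$(3). We prove (3)$\implies$(1) by induction on $\ell$, the case $\ell=0$ being trivial.

Among the signed-simplicial vertices of $\e$, choose $v$ with $n_v$ least. The restriction of $\m$ to the other vertices is balanced and satisfies (3), so it is free by induction. Put $t=n_v$ and $a_i=n_i+\e_{iv}$ for $i\ne v$. Then
\[
m_{iv}=a_i+t\qquad\text{and}\qquad|m_{ij}-a_i-a_j|=|\e_{iv}+\e_{jv}-\e_{ij}|\le1.
\]
After renumbering so that $v=\ell$, Theorem~\ref{thm:add} shows that $\m$ is free, provided every $a_i$ is non-negative.

Suppose $a_i<0$. Then $n_i=0$ and $\e_{iv}=-1$, so $n_v=m_{iv}+1>n_i$. Let $j\ne i,v$. Since $\m$ is balanced and $v$ is signed-simplicial, we have, respectively,
\begin{align*}
-1&\le m_{iv}+m_{ij}-m_{jv}=-1+\e_{ij}-\e_{jv},\\
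-1&\le\e_{iv}+\e_{jv}-\e_{ij}=-1+\e_{jv}-\e_{ij}.
\end{align*}
Thus $\e_{ij}=\e_{jv}$ for all such $j$, and exchanging $i$ with $v$ is an automorphism of $\e$. So $i$ is signed-simplicial, which contradicts the choice of $v$.
\end{proof}

\end{document}
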